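\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bsf}{{\boldsymbol f}}
\newcommand{\bsg}{{\boldsymbol g}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{subchunk}{}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
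\newtheorem{step}{Step}
\numberwithin{equation}{theorem}
\numberwithin{subchunk}{theorem}

\begin{document}

\title[Linear forms on a dualizing module]{Linear forms on a dualizing
module:\\ Short proofs of commutative cases of\\ Tachikawa's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a generically Gorenstein local ring with dualizing complex
$D^R$. Avramov, Buchweitz, and \c Sega proved that $R$ is Gorenstein if
$\Ext^i_R(D^R,R)=0$ for $1\le i\le\dim R$. We give a short proof, by
reducing the identity $f(a)b=f(b)a$ modulo a system of parameters. The
same argument yields their two theorems on deformations, one of them in a
sharper form.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, rings are commutative and noetherian, and $(R,\fm,k)$ is a
local ring with a dualizing complex $D^R$, whose lowest nonzero homology
is placed in degree $0$. One calls $R$ \emph{generically Gorenstein} if
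its localizations at its associated primes are Gorenstein.

In analogy with a conjecture of Tachikawa \cite{Ta}, Avramov, Buchweitz,
and \c Sega \cite{ABS} conjectured that only Gorenstein rings satisfy
$\Ext^i_R(D^R,R)=0$ for all $i>0$. They settled seven cases. We regard the
first, \cite[2.1]{ABS}, as their main theorem:

\begin{Theorem}
A generically Gorenstein local ring $R$ with $\Ext^i_R(D^R,R)=0$ for all
$i\in[1,\dim R]$ is Gorenstein.
\end{Theorem}

Here is the idea of our proof. The ring is quickly seen to be
Cohen-Macaulay, so $D^R$ is a module. This module is torsion-free of rank
one, so each linear form $f$ on it satisfies $f(a)b=f(b)a$. The vanishing
of $\Ext$ lets linear forms be lifted from an artinian reduction, so the
identity holds there too. But over an artinian local ring, a faithful
module with this property is cyclic.

The complete argument is in Sections \ref{Dualizing} and
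\ref{Generically}, where it is also compared with the proofs in
\cite{ABS}, \cite{HH}, \cite{GT}, and \cite{DEL}. The remaining sections
are not needed for it. They treat other cases from \cite{ABS}:
\begin{enumerate}[\rm Section 1.]
\item[\rm Section \ref{Deformations}.]
Quotients of generically Gorenstein rings by regular sequences, and
special fibers of finite flat maps with a Gorenstein fiber. Both follow
from the same identity. For the former the range $[1,\dim R+1]$ shrinks to
$[1,\max\{1,\dim R\}]$.
\item[\rm Section \ref{Short}.]
Rings with an artinian reduction in which $\fm^3=0$, by a direct count of
lengths.
\item[\rm Section \ref{Golod}.]
Golod rings and rings of codepth at most $3$. Here we still depend on
substantial theorems about Poincar\'e series, and only shorten the
deduction from them.
\end{enumerate}
The seventh case, on linkage, is derived in \cite[\S4]{ABS} from the first
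case of Section \ref{Deformations} by means of generic links. We have not
simplified that derivation and do not repeat it.

\section{Dualizing complexes}
\label{Dualizing}

We begin with the textbook facts that will be used. The first is found in
\cite[Ch.~V]{Ha}, and the others in \cite[\S\S3.2, 3.3]{BH}.

\begin{chunk}
\label{generic point}
Let $\fp$ be a prime ideal with $\dim(R/\fp)=\dim R$. The complex
$(D^R)_\fp$ is quasi-isomorphic to the dualizing module of the artinian
ring $R_\fp$, placed in homological degree $\dim R-\depth R$.
\end{chunk}

\begin{chunk}
When $R$ is Cohen-Macaulay, $D^R$ may be taken to be the dualizing module
$D$. It has the following properties.

\begin{subchunk}
\label{faithful}
$D$ is faithful and maximal Cohen-Macaulay; thus $\Ass_RD\subseteq\Ass R$.
\end{subchunk}

\begin{subchunk}
\label{change}
The module $D_\fp$ is dualizing for $R_\fp$ for each prime $\fp$. An
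$R$-regular sequence $\bsx$ is $D$-regular, and $D/\bsx D$ is dualizing
for $R/(\bsx)$.
\end{subchunk}

\begin{subchunk}
\label{cyclic}
$R$ is Gorenstein if and only if $D$ is cyclic.
\end{subchunk}
\end{chunk}

The reduction to Cohen-Macaulay rings is the one in \cite[\S1]{ABS}, where
it is credited to Foxby and to a referee. We include the argument.

\begin{lemma}
\label{CM}
If $\Ext^i_R(D^R,R)=0$ for all $i\in[1,\dim R]$, then $R$ is
Cohen-Macaulay.
\end{lemma}

\begin{proof}
Set $c=\dim R-\depth R$ and take $\fp$ as in \ref{generic point}. Then
$\Ext^c_R(D^R,R)_\fp\cong\Hom_{R_\fp}(E,R_\fp)$ for a finite
$R_\fp$-module $E\ne0$. This is nonzero, since $E$ maps onto the residue
field, which embeds in $R_\fp$. As $0\le c\le\dim R$, we must have $c=0$.
\end{proof}

\section{Generically Gorenstein rings}
\label{Generically}

We now prove the theorem stated in the introduction.

\begin{theorem}
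\label{main}
Assume that $R$ is generically Gorenstein.

If $\Ext^i_R(D^R,R)=0$ for all $i\in[1,\dim R]$, then $R$ is Gorenstein.
\end{theorem}

\begin{Remark}
The proof in \cite{ABS} uses a spectral sequence to show that
$D\otimes_RD$ is torsion-free, and then compares this module with the
symmetric square of $D$. Hanes and Huneke \cite{HH} treated the
Cohen-Macaulay case independently, also by way of $D\otimes_RD$. Goto and
Takahashi \cite{GT} recovered that case from a criterion for an ideal to
be free.

Closest to what follows is the simpler proof of that criterion by Dao,
Eghbali, and Lyle \cite[\S3]{DEL}. They quote from \cite{GT} a reduction
to dimension one, choose a generator $a$ of the ideal $J$ by prime
avoidance, and lift a map from $J$ to the socle of $J/Ra$ to an
endomorphism of $J$. We too lift a map with values in a socle, but do so
in all dimensions at once, along an arbitrary system of parameters. No
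tensor square, reduction to dimension one, or general element is needed.

The identity in (b) below is classical for fractional ideals. For
dualizing modules of artinian rings it is known as Teter's condition; see
\cite{Te} and \cite[\S4]{An}.
\end{Remark}

\begin{lemma}
\label{key}
Let $Q$ be a ring, $A=Q/I$ an artinian local quotient, and $M$ a finite
$Q$-module. Assume that
\begin{enumerate}[\quad\rm(a)]
\item $M/IM$ is a faithful $A$-module;
\item $f(a)b=f(b)a$ for all $f\in\Hom_Q(M,Q)$ and all $a,b\in M$;
\item every homomorphism $M\to A$ lifts to a homomorphism $M\to Q$.
\end{enumerate}
Then $M/IM$ is cyclic.
\end{lemma}

\begin{proof}
Pick $s\in Q$ whose image $\overline s$ in $A$ is a nonzero element of the
socle. By (a) there is $b\in M$ with $sb\notin IM$. If $M/(IM+Qb)$ is not
zero, then it maps onto the simple module $A\overline s$. We obtain
$\varphi\colon M\to A$ with $\varphi(b)=0$ and $\varphi(a)=\overline s$
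for some $a\in M$. Lift $\varphi$ to $f\colon M\to Q$, using (c). Now (b)
gives
\[
sb\equiv f(a)b=f(b)a\equiv0\pmod{IM},
\]
contrary to the choice of $b$. Thus $b$ generates $M/IM$.
\end{proof}

\begin{proof}[Proof of Theorem \rm\ref{main}]
Lemma \ref{CM} shows that $R$ is Cohen-Macaulay. Let $D$ be its dualizing
module and $\bsx=x_1,\dots,x_d$ a system of parameters. Set
$R_j=R/(x_1,\dots,x_j)$. We apply Lemma \ref{key} with $Q=R$, $A=R_d$, and
$M=D$. Condition (a) holds by \ref{change} and \ref{faithful}.

\begin{step}
\label{identity}
Condition (b) holds.
\end{step}

The identity is clear for cyclic modules, and $D_\fp$ is cyclic for each
$\fp\in\Ass R$ by \ref{change} and \ref{cyclic}. Thus the element
$f(a)b-f(b)a$ vanishes at every associated prime of $D$, see
\ref{faithful}, and so it is zero.

\begin{step}
\label{lifting}
Condition (c) holds.
\end{step}

By induction on $j$, the exact sequences
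$0\to R_j\xrightarrow{x_{j+1}}R_j\to R_{j+1}\to0$ give
\begin{equation}
\label{descent}
\Ext^i_R(D,R_j)=0\quad\text{for all}\quad i\in[1,d-j].
\end{equation}
In particular, for $j<d$ we have $\Ext^1_R(D,R_j)=0$, so every
homomorphism $D\to R_{j+1}$ lifts to $R_j$. Repeating this, we lift from
$R_d$ to $R_0=R$.

\medskip

The lemma shows that $D/\bsx D$ is cyclic. By Nakayama's Lemma so is $D$,
and $R$ is Gorenstein by \ref{cyclic}.
\end{proof}

\section{Rings with generically Gorenstein deformations}
\label{Deformations}

The next two theorems are \cite[3.1]{ABS}, with a smaller range of
vanishing, and \cite[6.1]{ABS}. The original proofs use different methods:
a choice of general elements for the first, and a spectral sequence for
the second.

\begin{theorem}
\label{regular}
Let $Q$ be a generically Gorenstein local ring with a dualizing complex,
and let $R=Q/(\bsg)$ for a $Q$-regular sequence $\bsg$.

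If $\Ext^i_R(D^R,R)=0$ for all $i\in[1,\max\{1,\dim R\}]$, then $R$ is
Gorenstein.
\end{theorem}

\begin{theorem}
\label{flat}
Let $(P,\fp,k)$ be a local ring and $Q$ a $P$-algebra, finite and free as
a $P$-module. Assume that $(P_\fq/\fq P_\fq)\otimes_PQ$ is Gorenstein for
some prime $\fq$ of $P$, and set $R=Q/\fp Q$, which need not be local.

If $\Ext^1_R(\Hom_k(R,k),R)=0$, then $R$ is Gorenstein and
$\Hom_P(Q,P)\cong Q$ as $Q$-modules.
\end{theorem}

\begin{Remark}
The existence of $Q$ cannot be omitted from the hypotheses. B\"ohmler and
Marczinzik \cite{BM} have found an artinian local algebra that is not
Gorenstein, yet has $\Ext^1_R(D^R,R)=0$.
\end{Remark}

Both proofs need a standard lifting property from deformation theory.

\begin{lemma}
\label{Artin-Rees}
Let $I$ be an ideal in the Jacobson radical of a ring $Q$, such that
$I^n/I^{n+1}$ is free over $Q/I$ for all $n$. If $M$ is a finite
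$Q$-module with $\Ext^1_Q(M,Q/I)=0$, then every homomorphism $M\to Q/I$
lifts to $Q$.
\end{lemma}

\begin{proof}
It suffices to show that $H=\Ext^1_Q(M,I)$ is zero. The modules
$\Ext^1_Q(M,I^n/I^{n+1})$ all vanish, so $\Ext^1_Q(M,I^{n+1})\to H$ is
surjective for every $n$. Take a resolution $F$ of $M$ by finite free
modules, set $X=\Hom_Q(F,I)$, and let $Z\subseteq X^1$ be the module of
cocycles. As $\Hom_Q(F,I^{n+1})=I^nX$, each class in $H$ is represented in
$Z\cap I^nX^1$. For large $n$ this module lies in $IZ$, by the Artin-Rees
Lemma. Hence $H=IH$, and so $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \rm\ref{regular}]
By Lemma \ref{CM} the ring $R$ is Cohen-Macaulay, and hence so is $Q$. Let
$D$ be the dualizing module of $Q$, and let $A$ be the quotient of $R$ by
a system of parameters. We check the conditions of Lemma \ref{key} for
$Q$, $A$, and $D$. Condition (a) comes from \ref{change} and
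\ref{faithful}. Condition (b) is Step \ref{identity}, which uses no
vanishing of $\Ext$.

A homomorphism $D\to A$ factors through $D/\bsg D=D^R$, so it lifts to $R$
by Step \ref{lifting}, which uses only the vanishing for
$i\in[1,\dim R]$. Since $\bsg$ is $D$-regular, a free resolution of $D$
reduces modulo $\bsg$ to one of $D^R$. Therefore
$\Ext^1_Q(D,R)\cong\Ext^1_R(D^R,R)=0$. Lemma \ref{Artin-Rees} with
$I=(\bsg)$ now provides a further lift to $Q$, proving (c). We conclude
that $D$ is cyclic, and hence so is $D^R$.
\end{proof}

\begin{proof}[Proof of Theorem \rm\ref{flat}]
Set $D=\Hom_P(Q,P)$, so that $D/\fp D\cong\Hom_k(R,k)$. It is enough to
prove that $\Hom_k(R,k)$ is a cyclic $R$-module. Indeed, $R$ is then
Gorenstein, and Nakayama's Lemma gives a $Q$-linear surjection $Q\to D$.
This map is bijective because both sides are $P$-free of the same rank.

Factoring out $\fq$ does not change $R$. We may thus assume that $P$ is a
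domain with fraction field $K$, and that $K\otimes_PQ$ is Gorenstein. Then
$D$ embeds in $K\otimes_PD\cong\Hom_K(K\otimes_PQ,K)$, a cyclic
$K\otimes_PQ$-module, so $D$ satisfies \ref{key}(b).

As $D$ and $Q$ are free over $P$, a $Q$-free resolution of $D$ reduces
modulo $\fp$ to an $R$-free resolution of $D/\fp D$. Hence
$\Ext^1_Q(D,R)=0$. For $I=\fp Q$ we have
$I^n/I^{n+1}\cong(\fp^n/\fp^{n+1})\otimes_kR$, so every map $D\to R$ lifts
to $Q$ by Lemma \ref{Artin-Rees}. Each local factor $A$ of the artinian
ring $R$ is a direct summand of $R$, so it satisfies \ref{key}(c). Finally,
$A\otimes_QD\cong\Hom_k(A,k)$ is faithful over $A$. By Lemma \ref{key}
each $\Hom_k(A,k)$ is cyclic, and hence so is $\Hom_k(R,k)$.
\end{proof}

\section{Rings with short reductions}
\label{Short}

This section contains a self-contained proof of \cite[5.1]{ABS}.

\begin{theorem}
\label{short}
Assume that $\fm^3\subseteq(\bsf)$ for some $R$-regular sequence $\bsf$.

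If $\Ext^i_R(D^R,R)=0$ for all $i\in[1,\dim R+1]$, then $R$ is Gorenstein.
\end{theorem}

\begin{Remark}
For algebras of finite rank the result goes back to Asashiba \cite{As};
another proof of the theorem is in \cite{HSV}. The plan of counting
lengths until only type $2$ remains comes from \cite{As} and \cite{AH},
whose argument is adapted in \cite{ABS}. The count below avoids their
preliminary results on the socle and on the indecomposability of a syzygy.
\end{Remark}

\begin{proof}
The sequence $\bsf$ is a system of parameters, so $R$ is Cohen-Macaulay.
The induction that gave \eqref{descent} now gives
$\Ext^1_R(D,R/(\bsf))=0$. Reducing a free resolution of $D$ modulo $\bsf$,
we may assume that $\fm^3=0$ and $\Ext^1_R(D,R)=0$.

Write $\ell$ for length, $\mu$ for minimal number of generators, $S$ for
the socle of $R$, and $M^*$ for $\Hom_R(M,R)$. Set $e=\mu(\fm)$,
$s=\ell(\fm^2)$, and $r=\ell(S)$, so that $s\le r$. By Matlis duality,
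$\mu(D)=r$ and $\ell(D)=\lambda$, where $\lambda=\ell(R)=1+e+s$. Suppose
that $r\ge2$.

With $F=R^r$ there are exact sequences
\[
0\lra C\lra F\lra D\lra0
\qquad\text{and}\qquad
0\lra D^*\lra F^*\lra C^*\lra0,
\]
where $C\subseteq\fm F$ and $\ell(C)=(r-1)\lambda$. For any finite module
$M$, the submodule $\Hom_R(M,S)$ of $M^*$ has length $r\mu(M)$. The second
sequence therefore gives $r\lambda\ge r^2+r\mu(C)$, that is,
$\mu(C)\le\lambda-r$.

In particular $\mu(C)<\ell(C)$, so $0\ne\fm C\subseteq\fm^2F$. Since $D$
is faithful, $\fm^2F\not\subseteq C$, and hence $\ell(\fm C)\le rs-1$. It
follows that
\[
(r-1)e+r-s=(r-1)\lambda-(rs-1)\le\mu(C)\le1+e+s-r,
\]
whence $(r-2)e+2(r-s)\le1$. This forces $s=r\ge2$, so $e\ge2$, and then
$r=2$. We now have $\lambda=e+3$ and $\mu(C)\ge e$.

Consider the isomorphism $F\to F^*$ given by $u\mapsto\det(u,-)$. For
$u,v\in C$ the element $\det(u,v)$ annihilates $D$ by Cramer's rule, so it
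is zero. It is also zero for $u\in\fm^2F$ and $v\in C$, as $\fm^3=0$. Thus
$C+\fm^2F$ embeds in $D^*$. Consequently $\ell(D^*)\ge\lambda+1$, and
$\ell(C^*)\le\lambda-1=e+2$.

On the other hand, $\Hom_R(C,S)$ is a $k$-vector space of rank at least
$2e>2$. It cannot equal $C^*$, which is generated by two elements, so
$\ell(C^*)\ge2e+1$. The two bounds give $e\le1$, a contradiction.
\end{proof}

\section{Golod rings and rings of small codepth}
\label{Golod}

Here $\codepth R$ stands for $\rank_k(\fm/\fm^2)-\depth R$. The following
statement combines \cite[7.1 and 8.1]{ABS}, since Gorenstein Golod rings
are hypersurfaces.

\begin{theorem}
\label{asymptotic}
Assume that $R$ is Golod or that $\codepth R\le3$.

If $\Ext^i_R(D^R,R)=0$ for all $i\gg0$, then $R$ is Gorenstein.
\end{theorem}

\begin{Remark}
We follow the method of \c Sega \cite{Se}, as used in \cite[\S7]{ABS}.
Looking only at the smallest positive pole removes the case-by-case study
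of irreducible factors made there, and covers Golod rings at the same
time.
\end{Remark}

Put $P_M(t)=\sum_i\rank_k\Tor^R_i(M,k)t^i$. We quote the following result.

\begin{chunk}
\label{denominator}
Let $R$ be Golod, or of codepth at most $3$ and not a complete
intersection. There is $c(t)\in\BZ[t]$, with $c(0)=1$ and no multiple root
in $(0,1]$, such that $c(t)P_M(t)\in\BZ[t]$ for every finite $R$-module
$M$.

For Golod rings, \cite{GG} gives $c(t)=1-\sum_{j\ge1}b_jt^{j+1}$, where
$b_j$ is the rank of the $j$th Koszul homology of $R$. This polynomial is
constant or has negative derivative on $(0,1]$. In codepth at most $3$ a
common denominator is provided by \cite[6.1]{AKM}. Its roots in $(0,1)$
are simple by \cite[p.~61]{Su}, and $1$ is at most a simple root by
\cite[3.5, 3.6]{Av}; these facts are collected in \cite[\S7]{ABS}.
\end{chunk}

\begin{proof}[Proof of Theorem \rm\ref{asymptotic}]
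Complete intersections are Gorenstein, so we may take $c(t)$ as in
\ref{denominator}. If $M$ is a complex with finite total homology, then a
high truncation of its minimal free resolution resolves a module. Hence
$c(t)P_M(t)$ is a Laurent polynomial.

Let $F$ be a minimal free resolution of $D^R$, let $J$ be a bounded
injective resolution of $D^R$, and set $p(t)=P_{D^R}(t)$. We have
\[
F\otimes_RF\simeq F\otimes_RJ\cong\Hom_R(\Hom_R(F,R),J).
\]
By hypothesis $\Hom_R(F,R)$ has finite total homology, and so does its
dual $F\otimes_RF$. Thus both $c(t)p(t)$ and $c(t)p(t)^2$ are polynomials.

Suppose that $p(t)$ is not a polynomial. It is a rational power series
with nonnegative integer coefficients, so its radius of convergence $\rho$
lies in $(0,1]$ and is a pole, by Pringsheim's theorem. Then $p(t)^2$ has
a pole of order at least $2$ at $\rho$, which contradicts
\ref{denominator}. Therefore $F$ is bounded, $R\simeq\Hom_R(F,J)$ has
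finite injective dimension, and $R$ is Gorenstein.
\end{proof}

\end{document}
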